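\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{Example}{Example}
\newtheorem*{ExampleC}{Example continued}
\newtheorem*{remarks}{Remarks}

\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\OR}{\mathit{OR}}
\newcommand{\COR}{\mathit{COR}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\An}{\operatorname{An}}

\title{Exact Conditions and Computational Limits for\\
Inference Under Outcome-Dependent Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a selected sample determines the population odds ratio between an
exposure and an outcome, given a directed acyclic graph with a node for the
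sampling indicator. For graphs without hidden variables we give two conditions
that are together necessary and sufficient, with an explicit formula. The same
conditions decide whether the null hypothesis of no association can be tested.
We also characterize when the \emph{causal} odds ratio is determined. With
arbitrary hidden variables each of these questions is shown to be NP-hard, as is
the corresponding question for the post-intervention distribution. Thus, for
strictly positive distributions, no polynomial-time graphical criterion is
complete unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

In case-control studies and many other retrospective designs, the chance that a
unit is observed depends on its outcome. The distribution of the outcome is then
lost, but its odds ratio with the exposure may survive. Didelez, Kreiner and
Keiding (2010) studied this with graphs that contain a sampling indicator $S$
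besides the exposure $X$, the outcome $Y$ and covariates $C$. Their most general
results, Theorems 8 and 9, assume that $C$ is sufficient to adjust for
confounding and that some observed set $Z$ satisfies $S\ind X\mid(Y,Z,C)$ and
$Y\ind Z\mid(X,C)$. Under positivity, the causal odds ratio given $C$ then equals
the sample odds ratio given $(Z,C)$, and the causal null hypothesis can be
tested. These conditions are sufficient only, and one would like to replace them
by a rule that decides every graph.

The closest work in this direction is that of Bareinboim and Pearl (2012). For
graphs with an edge $X\to Y$ and pre-treatment covariates, they search for a
sequence of observed variables over which the odds ratio can be collapsed one at
a time, and state that such a sequence is also necessary. Bareinboim and Tian
(2015) gave an algorithm for recovering the whole post-intervention distribution,
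which Correa, Tian and Bareinboim (2019) stated to be complete. That distribution
is not recoverable when $Y$ is an ancestor of $S$, so these results do not settle
the case of the odds ratio. Different questions are treated by Evans and Didelez
(2015), who obtain identification for generic parameter values, and by Chen and
Mooij (2026), whose target is an effect within the selected subpopulation.

We give the exact rule for all graphs without hidden variables, for any $C$ and
whether or not $X$ and $Y$ are adjacent. It covers cases where no collapsibility
argument applies, and it shows that testing for association is possible exactly
when estimation is. We also prove that, if the exposure can affect both outcome
and sampling, the sufficiency of $C$ is \emph{necessary} for recovering the
causal odds ratio, whatever else is observed. For arbitrary hidden variables the
answer is of a different kind. Successive collapsibility turns out not to be
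necessary, and the decision problem is NP-hard. For strictly positive
distributions this contradicts the first completeness statement above and, unless
$\mathrm{P}=\mathrm{NP}$, the second. Kivva et al.\ (2022) pointed out, for a
different identification problem, that completeness proofs based on deterministic
models need not carry over to positive ones.

Section~\ref{sec:models} fixes the model and provides a device for constructing
indistinguishable populations. Section~\ref{sec:coll} treats the estimation and
testing of associations (Theorem~\ref{th:or}), and Section~\ref{sec:causal} the
causal odds ratio (Theorem~\ref{th:cor}). Section~\ref{sec:hidden} contains the
counterexample and the hardness result (Theorem~\ref{th:hard} and
Corollary~\ref{co:hard}).

\section{Graphical Models}\label{sec:models}

\subsection{Directed Acyclic Graphs with a Sampling Node}

Let $G$ be a directed acyclic graph (DAG) on $V\cup\{S\}$, where the binary node
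$S$ has no children. The variables in $O\subseteq V$ are observed and the others
are hidden. The set $O$ contains the binary variables $X,Y$ and a set $C$
disjoint from them. As in Lauritzen (1996), $\pa$ and $\an$ denote parents and
ancestors, and $\An(A)=A\cup\an(A)$. The \emph{family} of $v$ is
$\{v\}\cup\pa(v)$. For an ancestral set $T$, the moral graph $G_T^m$ joins two
nodes whenever both lie in the family of some $t\in T$.

A \emph{model} for $G$ consists of finite state spaces and strictly positive
kernels $p(v\mid\pa(v))$, $v\in V\cup\{S\}$, whose product is the joint
distribution. The state spaces of variables other than $X,Y,S$ are not
prescribed. The data come from the \emph{sample distribution} $p(o\mid S=1)$.

\begin{defi}
A population quantity is \emph{recoverable} in $G$ if it takes the same value in
any two models for $G$ with the same sample distribution. A hypothesis is
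\emph{testable} if its truth value is recoverable.
\end{defi}

\subsection{Populations with the Same Sample}

In the constructions below, nodes may be vectors of several coordinates. A
\emph{bit} takes the values $\pm1$, and $X,Y$ are coded as bits. A \emph{noisy
copy} of a bit $a$ is a bit with conditional mean $\rho a$, where $0<\rho<1$;
unless stated otherwise, $\rho=1/2$. Nodes that a construction does not mention
are independent uniform bits.

To \emph{absorb} a positive function $f(v)$ into the kernel of $v$ is to write
\[
p(v\mid\pa(v))\,f(v)=\tilde p(v\mid\pa(v))\,E\{f\mid\pa(v)\},
\]
where $\tilde p$ is a new kernel. The remainder $E\{f\mid\pa(v)\}$ can be
absorbed in turn if it depends on a single parent.

The next lemma builds on the device, used by Bareinboim, Tian and Pearl (2014),
of taking the sample of one model as the population of another.

\begin{lemma}\label{le:tilt}
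For $j=1,\dots,m$, fix a node $w_j\in\An(S)$, a directed path from $w_j$ to $S$
and a positive function $f_j$ of $\pa(w_j)$. Suppose that the positive
distributions $p$ and $\tilde p\propto p\prod_jf_j$ on $V$ both factorize
according to $G$. Then they extend to two models with the same distribution of
$V$ given $S=1$. The extensions only append coordinates to nodes on the chosen
paths, and leave the kernels of the original coordinates unchanged.
\end{lemma}

\begin{proof}
Rescale so that $0<f_j<2$. If $w_j=S$, put $s_j=f_j/2$. Otherwise let the $j$th
path have $k_j$ nodes before $S$. Append to $w_j$ a bit with mean
$(f_j-1)/\rho^{k_j}$, which lies in $(-1,1)$ if $\rho$ is close to 1. Pass noisy
copies with parameter $\rho$ along the path, and put $s_j=(1+\rho b_j)/2$, where
$b_j$ is the last bit. The mean of $s_j$ given the original coordinates is
$f_j/2$. The first model has $p(S=1\mid\pa(S))=\prod_js_j$.

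Given $S=1$, the original coordinates have distribution $\tilde p$. Given these
as well, the appended bits form independent Markov chains, the $j$th of which
starts from a distribution depending only on $\pa(w_j)$. So the distribution of
$V$ given $S=1$ factorizes according to $G$. Take it as the population of the
second model, and sample each unit with probability $1/2$.
\end{proof}

\section{Collapsibility and Recoverability}\label{sec:coll}

\subsection{Conditional Odds Ratios}

For a positive function $F$ of $(x,y)$, any further arguments being held fixed,
let
\[
\OR[F]=\frac{F(1,1)\,F(-1,-1)}{F(1,-1)\,F(-1,1)} .
\]
This is multiplicative in $F$, and equals 1 if $F$ is free of $x$ or free of $y$.
We write $\OR_{YX}(C)$ for the function $c\mapsto\OR[p(x,y,c)]$, and
$\OR_{YX}(C,S=1)$ for its counterpart in the sample. The hypothesis
$X\ind Y\mid C$ says that $\OR_{YX}(C)\equiv1$.

\begin{Example}
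Let $X\to M\to Y$ and $X\to S\leftarrow Y$, so that participation depends
directly on both exposure and outcome. No conditioning set separates $S$ from $X$
or from $Y$. However, $X\ind Y\mid M$ in the population, and so the sample odds
ratio given $M$ is exactly the distortion $\OR[p(S=1\mid x,y)]$. Hence
$\OR_{YX}=\OR_{YX}(S=1)/\OR_{YX}(M,S=1)$.
\end{Example}

\subsection{Estimation and Testability of the Null Hypothesis}

The example uses the fact that the sample follows a log-linear model generated by
the families of $G$ (see Armen and Evans, 2018). We show that conditioning and
one such division are all that is ever needed when $O=V$. Put
\[
T=\An(\{X,Y\}\cup C),\qquad R=\An(S)\setminus T,
\]
so that $S\in R$. Delete $X$, $Y$ and $C$ from $G_T^m$, and let $K$ be the union
of those remaining connected components that are adjacent in $G_T^m$ to both $X$
and $Y$. Call a node \emph{joint} if its family contains both $X$ and $Y$.
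Finally, put
\[
Z=(R\cup\pa(R))\setminus(\{X,Y,S\}\cup C),\qquad Z^+=\an(S)\setminus\{X,Y\}.
\]

\begin{theo}\label{th:or}
If all variables are observed, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\OR_{YX}(C)$ is recoverable;
\item[\rm(b)] $X\ind Y\mid C$ is testable;
\item[\rm(c)] {\rm(i)} no node of $R$ has a parent in $K$, and {\rm(ii)} the sets
$R$ and $T\cap\An(S)$ do not both contain a joint node.
\end{itemize}
Under {\rm(c)},
\begin{equation}\label{eq:formula}
\OR_{YX}(C)=
\begin{cases}
\OR_{YX}(C,Z,S=1)&\text{if $R$ has no joint node},\\[4pt]
\dfrac{\OR_{YX}(C,Z,S=1)}{\OR_{YX}(Z^+,S=1)}&\text{otherwise},
\end{cases}
\end{equation}
at every configuration of the conditioning variables. If some variables are
hidden, {\rm(c)} is still necessary for each of {\rm(a)} and {\rm(b)}. It is
sufficient whenever the variables in the relevant line of \eqref{eq:formula} are
observed.
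\end{theo}

\begin{proof}
Clearly (a) implies (b). We prove that (c) implies \eqref{eq:formula}, and that
(b) fails if (c) does. Hiding variables preserves the equality of two sample
distributions, so the last assertions follow as well.

\emph{Sufficiency.} The kernels of the nodes in $R$ involve only $x,y,c,z$, and
$T$ and $T\cup R$ are ancestral. With $Z_T=Z\cap T$ we therefore have
\[
p(x,y,c,z\mid S=1)\propto p(x,y,c,z_T)\prod_{w\in R}p(w\mid\pa(w)),
\]
the kernel of $S$ being evaluated at $S=1$. Each family in $T$ meets at most one
of the components used to define $K$. Group the kernels of $T$ by the component
they meet. The product for a component outside $K$ is free of $x$ or free of $y$,
and stays so when any of its variables are summed out. By (i), $Z_T$ is contained
in such components. Hence $\OR_{YX}(C,Z_T)=\OR_{YX}(C)$, and
\[
\OR_{YX}(C,Z,S=1)=\OR_{YX}(C)\,\Delta,\qquad
\Delta=\prod_{w\in R}\OR[p(w\mid\pa(w))].
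\]
If $R$ has no joint node, then $\Delta=1$. Otherwise $X,Y\in\an(S)$, and
$p(x,y,z^+\mid S=1)$ is proportional to the product of the kernels of $\An(S)$.
By (ii), all joint nodes of $\An(S)$ lie in $R$, so $\OR_{YX}(Z^+,S=1)=\Delta$.

For necessity we apply Lemma~\ref{le:tilt} with $w_j\in R$. Directed paths from
$R$ to $S$ avoid $T$, so nothing is appended to $X$, $Y$ or $C$. It suffices to
find $p$ and $\tilde p$ such that $X\ind Y\mid C$ holds under $p$ only.

\emph{Necessity of {\rm(i)}.} We use a parity construction, as is common in
nonidentifiability proofs (Shpitser and Pearl, 2006). Let $h$ have a child in $R$
and lie in a component $K_0\subseteq K$. Let $D$ consist of $K_0$ and its
children in $T$, so that $D\setminus K_0\subseteq\{X,Y\}\cup C$. Let $\Gamma$ be
the graph on $D$ formed by the edges with tail in $K_0$ and head in $T$. It is
connected, because $K_0$ is connected in $G_T^m$. Every node of $K_0$ has a child
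in $T$, and so is the tail of an edge of $\Gamma$.

Attach a bit to each edge of $\Gamma$, stored as a coordinate of its tail. Give
$h$ one more bit $\xi$, and let each node of $D\setminus K_0$ be a single bit.
For $t\in D$, let $\chi_t$ be the product of the bits on the edges of $\Gamma$ at
$t$, multiplied by $\xi$ if $t=h$, and by the value of $t$ if $t\notin K_0$. If
$X\notin D$, then $X$, being adjacent to $K_0$ in $G_T^m$, is a parent of some
$t\in D$; multiply one such $\chi_t$ by $x$. Do the same for $Y$.

Give $t\in D$ the kernel proportional to $1+\chi_t/2$. Its normalizing factor is
constant, since $\chi_t$ contains a coordinate of $t$ other than $\xi$. Expand
$\prod_t(1+\chi_t/2)$ and sum over the edge bits. The term $\prod_{t\in D'}\chi_t$
survives only if no edge of $\Gamma$ has exactly one end in $D'$, that is, if
$D'=\varnothing$ or $D'=D$. Thus
\[
p(x,y,c,\xi)\propto1+2^{-|D|}\,\xi\,xy\prod_{t\in D\cap C}c_t .
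\]
So $X\ind Y\mid C$ holds under $p$ and fails under $\tilde p=p\cdot(1+\xi/2)$.
The latter factorizes according to $G$, because $\xi$ is uniform given $\pa(h)$.

\emph{Necessity of {\rm(ii)}.} Let $w\in R$ and $t\in T\cap\An(S)$ be joint. Then
$X,Y\in\pa(w)$. If $X$ and $Y$ are adjacent, take $p$ uniform and
$\tilde p=p\cdot(1+xy/2)$.

Otherwise $t$ is a child of both $X$ and $Y$. Follow a directed path from $t$ to
$S$ as far as its last node $t'$ in $T$, which has a child in $R$. As a
descendant of both $X$ and $Y$, the node $t'$ must lie in $\An(C)$. So there is a
directed path from $t$ through $t'$ to a node of $C$. Let $X,Y$ be independent
uniform bits, and pass noisy copies of each separately along this path, with
parameter $1/2$ at $t$ and parameter $\rho$ afterwards. The two chains are
independent, so $X\ind Y\mid C$.

Let $a,b$ be the two bits at $t'$, and put $f=1+ab/2$ and
$\tilde p=p\,f/E(f\mid x,y)$. Absorbing $f$ backwards along the path leaves the
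remainder $E(f\mid x,y)$, which cancels. Hence $\tilde p$ factorizes, and
Lemma~\ref{le:tilt} applies to the two functions $f$ and $1/E(f\mid x,y)$. Let
all coordinates of $c$ equal 1. As $\rho\to1$, we have $E(f\mid x,y,c)\to3/2$ and
$E(f\mid x,y)\to1+xy/8$. The odds ratio of $\tilde p$ at $c$ therefore tends to
$(7/9)^2$, and differs from 1 for some $\rho<1$.
\end{proof}

\begin{ExampleC}
Here $K=\{M\}$, $R=\{S\}$, $Z=\varnothing$ and $Z^+=\{M\}$, and $S$ is the only
joint node. Adding the edge $M\to S$ violates (i), and adding $X\to Y$ violates
(ii). In either case not even the null hypothesis can be tested.
\end{ExampleC}

\begin{remarks}
(a) No search over conditioning sets is needed, and (c) can be checked in
polynomial time. In the time-to-pregnancy example of Didelez, Kreiner and Keiding
(2010), $K$ is empty and $Z$ is the initiation time, so \eqref{eq:formula} gives
their estimand.

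(b) If $X$ and $Y$ are adjacent, (ii) says that $R$ has no joint node. The
criterion is then exact as soon as $Z$ is observed, whatever else is hidden.
\end{remarks}

\section{Causal Effects of Interventions}\label{sec:causal}

\subsection{The Causal Odds Ratio}

The intervention $\sigma_X=x$ replaces the kernel of $X$ by a point mass at $x$
and leaves the other kernels unchanged (Dawid, 2002). The causal odds ratio is
$\COR_{YX}(C)=\OR[p(y\mid c;\sigma_X=x)]$. In this section $C$ is pre-treatment,
meaning that it contains no descendant of $X$. We assume $X\in\an(Y)$, since
otherwise $\COR_{YX}(C)=1$.

The set $C$ is \emph{sufficient} if it blocks, in the sense of $d$-separation,
every path between $X$ and $Y$ that has an arrow into $X$. In that case
$\COR_{YX}(C)=\OR_{YX}(C)$ (Pearl, 1995), and the causal null hypothesis is
$X\ind Y\mid C$, to which Theorem~\ref{th:or} applies. Under random sampling an
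insufficient $C$ can often be remedied by standardizing over further variables.
Part (a) below shows that no remedy exists when $X$ is an ancestor of $S$.

\begin{theo}\label{th:cor}
Let $C$ be pre-treatment and $X\in\an(Y)$. Hidden variables are allowed.
\begin{itemize}
\item[\rm(a)] If $X\in\an(S)$, then $\COR_{YX}(C)$ is recoverable if and only if
$C$ is sufficient and $\OR_{YX}(C)$ is recoverable.
\item[\rm(b)] If $X\notin\an(S)$ and $\pa(X)$ is observed, then $\COR_{YX}(C)$ is
recoverable if and only if $\OR_{YX}(C)$ is recoverable in the graph $G'$
obtained by deleting the edges into $X$.
\end{itemize}
\end{theo}

\begin{proof}
(a) We need only show that $\COR_{YX}(C)$ is not recoverable if some path from
$X$ to $Y$, with an arrow into $X$, is open given $C$. The colliders of this path
lie in $\An(C)$ and so are not descendants of $X$. Its last edge points into $Y$,
since otherwise the arrows would lead from $Y$ to a collider or to $X$.

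Give each interior noncollider a bit. This is uniform if no edge of the path
enters the node, and otherwise a noisy copy of the bit at the tail of that edge.
Give each collider a noisy copy of the product of its two neighbours' bits, and
pass noisy copies of this along a directed path until $C$ is first reached. These
paths avoid $X$ and $Y$. Where paths overlap, use separate coordinates.

Let $\xi$ and $\eta$ be the bits of the neighbours of $X$ and $Y$ on the open
path, and let $X$ be a noisy copy of $\xi$. Pass noisy copies of $X$ along a
directed path towards $Y$, and let $\zeta$ be the bit reaching the parent of $Y$
(possibly $\zeta=X$). With $a(b)=(5+b)/2\in\{2,3\}$, put
\[
p(Y=1\mid\zeta,\eta)=\{a(\zeta)a(\eta)-1\}/10 .
\]
Let all coordinates of $c$ equal 1. Given $C=c$, the successive noncollider bits
$b_1=\xi,\dots,b_k=\eta$ have distribution proportional to
$\prod_j(1+\kappa_jb_jb_{j+1})$, with $0<\kappa_j<1$. Hence $\xi$ and $\eta$ are
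conditionally uniform, with correlation $\prod_j\kappa_j>0$.

The functions $\bar a(x)=E\{a(\zeta)\mid x\}$ and
$\hat a(\xi)=E\{\bar a(X)\mid\xi\}$ are strictly increasing. With
$m=E\{a(\eta)\mid c\}$ and $\psi(u)=\log\{(u-1)/(11-u)\}$,
\begin{equation}\label{eq:psi}
\log\COR_{YX}(c)=\psi(\bar a(1)m)-\psi(\bar a(-1)m).
\end{equation}
This is strictly increasing in $m\in[2,3]$, because
$u\psi'(u)=1/(u-1)+11/(11-u)$ is strictly increasing on $[4,9]$.

If some directed path from $X$ to $S$ avoids $Y$, let $f=\bar a(x)$. Absorbing it
into the kernel of $X$ leaves $\hat a(\xi)$, which is absorbed backwards along a
chain of copies. Otherwise $Y\in\an(S)$, and we let $f=6+5y$. Absorbing it into
the kernel of $Y$ leaves $a(\zeta)a(\eta)$. The second factor is absorbed along a
chain of copies. The first is absorbed back to $X$, where it has become
$\bar a(x)$, and is then treated as before.

In both cases $\tilde p\propto pf$ factorizes according to $G$, with
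$\tilde p(x\mid\xi)=p(x\mid\xi)\bar a(x)/\hat a(\xi)$. Consequently
\[
\tilde p(\,\cdot\mid\sigma_X=x)\propto
p(\,\cdot\mid\sigma_X=x)\,\hat a(\xi)\,f/\bar a(x).
\]
The factor $f/\bar a(x)$ does not affect the odds ratio. So under $\tilde p$,
\eqref{eq:psi} holds with $m$ replaced by
$E\{a(\eta)\hat a(\xi)\mid c\}/E\{\hat a(\xi)\mid c\}$, which exceeds $m$ by the
positive correlation. Now apply Lemma~\ref{le:tilt} along the path from $X$, or
from $Y$, to $S$, taking its second node as $w_1$. Nothing is appended to $X$,
$Y$ or $C$, and the two causal odds ratios differ.

(b) As $S$ is not a descendant of $X$, the kernel $p(x\mid\pa(X))$ is the same in
the sample as in the population. Replacing it by $1/2$ in the sample distribution
gives the sample distribution of a model for $G'$, whose $\OR_{YX}(C)$ is the
original $\COR_{YX}(C)$. Conversely, every model for $G'$ is a model for $G$ in
which the two odds ratios agree.
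\end{proof}

Theorems~\ref{th:or} and~\ref{th:cor} together decide the recoverability of
$\COR_{YX}(C)$ in every graph without hidden variables.

\subsection{Case-Control Studies}

For matched case-control studies we obtain a converse to the estimation part of
Theorem 7 of Didelez, Kreiner and Keiding (2010).

\begin{corol}
In the setting of Theorem~\ref{th:cor}, suppose that
$Y\in\pa(S)\subseteq\{Y\}\cup C$. Whichever further variables are observed,
$\COR_{YX}(C)$ is recoverable if and only if $C$ is sufficient, and it then
equals $\OR_{YX}(C,S=1)$.
\end{corol}

\begin{proof}
Here $R=\{S\}$, $Z=\varnothing$ and $S$ is not joint, so Theorem~\ref{th:or}
gives $\OR_{YX}(C)=\OR_{YX}(C,S=1)$. Since $X\in\an(S)$,
Theorem~\ref{th:cor}(a) applies.
\end{proof}

\section{Extensions to Arbitrary Hidden Variables}\label{sec:hidden}

We now allow hidden variables within the sampling mechanism itself, and take
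$C=\varnothing$. Successive collapsibility (Didelez, Kreiner and Keiding, 2010,
Corollary 3; Bareinboim and Pearl, 2012) asks for a sequence $Z_1,\dots,Z_k,S$,
with the $Z_j$ observed, in which each term is $d$-separated from $X$ given $Y$
and the earlier terms, or from $Y$ given $X$ and the earlier terms.

\begin{Example}
Let $U$ be the only hidden variable in the graph
\[
X\to Y,\qquad X\to A\leftarrow U\to B\leftarrow Y,\qquad
A\to W\to S\leftarrow B .
\]
For instance, $A$ is a side effect of the exposure, $B$ a symptom of the disease,
$U$ general frailty and $W$ a referral prompted by the side effect.

To separate $S$ from $X$ given $Y$, or from $Y$ given $X$, one must condition on
$B$ and on at least one of $A,W$. Consider the first term at which the sequence
has met both $\{A,W\}$ and $\{B\}$. It is connected to one of $X,Y$ by an open
directed path, and to the other through $U$ and a collider that has already been
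opened. So no admissible sequence exists.

Nevertheless $\OR_{YX}$ is recoverable. The sample distribution is proportional
to $p(x,y,a,b)\,p(w\mid a)\,p(S=1\mid w,b)$. If $p'$ has the same sample
distribution, fixing $w$ gives positive functions $f,g$ with
$p(x,y,a,b)f(a)=p'(x,y,a,b)g(b)$. Sum over $a$ and $b$, using $A\ind Y\mid X$ on
the left and $B\ind X\mid Y$ on the right. This yields
\[
p(x,y)\,E\{f(A)\mid x\}=p'(x,y)\,E'\{g(B)\mid y\},
\]
so the two odds ratios are equal.
\end{Example}

The argument divides the unknown selection factors between the two models so that
each share is harmless. In general, finding such a division is a colouring
problem.

Let $\mathcal H$ be a nonempty collection of subsets of $\{1,\dots,n\}$, each
with at least two elements. It is \emph{splittable} if $\{1,\dots,n\}$ has a
partition $I,J$ such that every $e\in\mathcal H$ meets both parts. Deciding this
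is NP-complete (Lov\'asz, 1973; Garey and Johnson, 1979, problem SP4).

We define two graphs. Both contain the edge $X\to Y$, paths $N_i\to W_i\to S$ for
$i=1,\dots,n$, and a hidden root $U_0$ that is a parent of every $N_i$. To give a
node $v$ the \emph{label} $i$ is to add a hidden root $U_v$ with children $v$ and
$N_i$. For each $e=\{i_1<\dots<i_m\}\in\mathcal H$ we add the following chains,
in which $A_{er}$ and $B_{er}$ have label $i_r$.
\begin{itemize}
\item In $G_1(\mathcal H)$, add
$X\to A_{e1}\to\dots\to A_{e,m-1}\to N_{i_m}$ and
$Y\to B_{e1}\to\dots\to B_{e,m-1}\to N_{i_m}$.
\item In $G_2(\mathcal H)$, add $A_{e1}\to\dots\to A_{em}\to X$, a hidden root
$L_e$ with children $A_{e1},X$, and a hidden root $M_e$ with children $A_{e1},Y$.
\end{itemize}
Only the roots just named are hidden. We call the labelled nodes \emph{chain
nodes}, and write $v^-$ for the observed parent of a chain node $v$, if it has
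one. In $G_1(\mathcal H)$ we have $\OR_{YX}=\COR_{YX}$. Each chain of
$G_2(\mathcal H)$ is a version of the napkin graph (Pearl and Mackenzie, 2018).

\begin{theo}\label{th:hard}
{\rm(a)} If $\mathcal H$ is splittable, then $\OR_{YX}$ is recoverable in
$G_1(\mathcal H)$, and $p(y\mid\sigma_X=x)$ is recoverable in $G_2(\mathcal H)$.

{\rm(b)} If $\mathcal H$ is not splittable, then each of the two graphs has two
models, with binary observed variables and the same sample distribution, such
that $\COR_{YX}=1$ in one and $\COR_{YX}\neq1$ in the other.
\end{theo}

Part (a) combines the argument of the example with division by kernels, as in
Tian and Pearl (2002). Part (b) uses small perturbations of a product
distribution, in the spirit of Evans (2018).

\begin{proof}[Proof of {\rm(a)}]
Let $I,J$ split $\mathcal H$, and let $p,p'$ have the same sample distribution.
Write $z$ for the values of all chain nodes and $\mathbf n=(n_1,\dots,n_n)$.
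Fixing the values of the $W_i$ shows that
$p'(x,y,z,\mathbf n)/p(x,y,z,\mathbf n)$ is a product of functions of single
$n_i$. Hence there are positive functions $f,g$ with
\begin{equation}\label{eq:middle}
p(x,y,z,\mathbf n)\,f(\mathbf n_I)=p'(x,y,z,\mathbf n)\,g(\mathbf n_J).
\end{equation}

\emph{The graph $G_1(\mathcal H)$.} For each $e$ choose an element of $e\cap J$.
Unless it is the largest element of $e$, it labels a node $v$ of the $B$-chain of
$e$, and we form the weight $1/p(v\mid v^-)$. Likewise choose an element of
$e\cap I$ and, unless it is the largest, form the weight $1/p'(v\mid v^-)$ at the
corresponding node of the $A$-chain. Multiply both sides of \eqref{eq:middle} by
all these weights and sum over $z$ and $\mathbf n$.

Expand the left side in terms of kernels. The $N_j$, $j\in J$, sum out. If the
element chosen in $e\cap J$ was the largest, the whole $B$-chain of $e$ now sums
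out from its end. Otherwise $U_v$ occurs only in its own distribution and in the
kernel of $v$. Averaging over it gives $p(v\mid v^-)$, which cancels the weight,
and the chain nodes before $v$ then sum out. The weights on the $A$-chains
involve neither $y$ nor the $B$-chains. After these steps $y$ occurs only in
$p(x,y)$, so the left side equals $p(x,y)\alpha(x)$ with $\alpha>0$. By the same
argument the right side equals $p'(x,y)\beta(y)$ with $\beta>0$. The odds ratios
therefore agree.

\emph{The graph $G_2(\mathcal H)$.} Sum \eqref{eq:middle} over $\mathbf n$ and
normalize, obtaining a distribution $r(x,y,z)$. On the left, summing over
$\mathbf n$ and $u_0$ produces a positive function of the $U_v$ with labels in
$I$. So $r$ is generated by the kernels of $p$ for $X$, $Y$ and the chain nodes,
the only change being that these $U_v$ receive a new joint distribution. The
other hidden roots keep their distributions and their independence. We call this
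the left representation of $r$.

Order the chain nodes chain by chain. In the left representation, a node $v$ with
label in $J$ depends on the earlier chain nodes only through $v^-$, and not at
all if it is the first of its chain. The right side of \eqref{eq:middle} gives
the same conclusion for labels in $I$. So the chains are independent Markov
chains under $r$.

Let $v_e$ be the first node of chain $e$ whose label is not in the same part as
that of $A_{e1}$, and put
\[
r^*=r\,\prod_e\frac{r(v_e)}{r(v_e\mid v_e^-)} .
\]
This cuts each chain just before $v_e$. Under $r^*$ all the resulting segments
are independent, each with the distribution it had under $r$. We claim that
$r^*(y\mid x)=p(y\mid\sigma_X=x)$. The definition of $r^*$ is symmetric in
$(p,I)$ and $(p',J)$, so the claim will finish the proof.

Apply the same weights to the left representation, sum out $Y$ and $X$, and write
$\Lambda_e=(L_e,M_e)$. If $A_{e1}$ has its label in $I$, then $v_e$ has its label
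in $J$. Averaging over $U_{v_e}$ gives $r(v_e\mid v_e^-)$, which cancels. The
first segment then sums out, and $p(\lambda_e)$ is the only factor left that
contains $\lambda_e$. If $A_{e1}$ has its label in $J$, average over
$U_{A_{e1}}$. The factors containing $\lambda_e$ become
$p(a_{e1})p(\lambda_e\mid a_{e1})$, and $r(a_{e1})=p(a_{e1})$.

Thus, given the last nodes of all chains and the first nodes with labels in $J$,
the $\Lambda_e$ are independent, with distributions $p(\lambda_e)$ and
$p(\lambda_e\mid a_{e1})$ in the two cases. Under $r^*$ these first nodes are
independent of each other and of the last nodes. Summing over them shows that
$(\Lambda_e)_e$ has its original distribution and is independent of the last
nodes. Hence $M=(M_e)_e$ is independent of $\pa(X)$, and so of $X$. Therefore
$r^*(y\mid x)=E_p\{p(y\mid x,M)\}=p(y\mid\sigma_X=x)$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
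Call $F\subseteq\{1,\dots,n\}$ \emph{large} if it contains a member of
$\mathcal H$. All variables other than $U_0$ and $S$ will be bits.

\emph{Step 1: a family of populations.} We show that there is $\delta_0>0$ such
that, in either graph,
\begin{equation}\label{eq:family}
p(x,y,z,\mathbf n)\propto\prod_{i=1}^n(1+\mu n_i)
\Bigl\{1+\gamma xy+xy\sum_{F\text{ large}}b_F\prod_{i\in F}(n_i-\mu)\Bigr\}
\end{equation}
arises from positive kernels with $E(Y\mid\sigma_X=x)=\gamma x$, whenever
$\mu\in\{0,1/4\}$, $|\gamma|\le1/4$ and all $|b_F|\le\delta_0$.

Let the hidden bits be uniform, and give each chain node $v$ that has an observed
parent the mean $u_vv^-/2$. In $G_1(\mathcal H)$, let $X$ be uniform and let $Y$
have mean $\gamma x$. In $G_2(\mathcal H)$, write $k=|\mathcal H|$ and give
$A_{e1}$, $X$ and $Y$ the respective means
\[
\tfrac12u_{A_{e1}}l_em_e,\qquad
\frac1{2k}\sum_el_ea_{e,|e|},\qquad
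\gamma x+\frac1{2k}\sum_em_e .
\]
In both graphs $E(Y\mid\sigma_X=x)=\gamma x$.

For $e=\{i_1<\dots<i_m\}$ we define a sign $t_{ei}$ for each $i\in e$, depending
only on the parents of $N_i$. In $G_1(\mathcal H)$, take
$t_{ei_r}=u_{A_{er}}u_{B_{er}}$ for $r<m$ and $t_{ei_m}=a_{e,m-1}b_{e,m-1}$. In
$G_2(\mathcal H)$, take $t_{ei_r}=u_{A_{er}}$. Let $\tau_e=\prod_{i\in e}t_{ei}$.
Let $\Pi$ be the product of the kernels of $X$, $Y$ and the chain nodes, each
multiplied by 2, and let $\langle\cdot\rangle$ denote the average over the hidden
bits. Then
\begin{equation}\label{eq:avg}
\langle\Pi\rangle=1+\gamma xy,\qquad
\langle\tau_e\Pi\rangle=
\begin{cases}
4^{1-|e|}(\gamma+xy)&\text{in }G_1(\mathcal H),\\
2^{-|e|}(2k)^{-2}\,xy&\text{in }G_2(\mathcal H).
\end{cases}
\end{equation}
Indeed, averaging over $u_v$ replaces the factor $1+u_vvv^-/2$ by $vv^-/2$ if
$u_v$ occurs in $\tau_e$, and by 1 otherwise, and the products $vv^-$ telescope.
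In $G_1(\mathcal H)$ this leaves $4^{1-|e|}xy(1+\gamma xy)$. In $G_2(\mathcal H)$
the chains leave $2^{-|e|}l_em_ea_{e,|e|}$, and averaging over the $L$'s and
$M$'s picks out the terms indexed by $e$ in the kernels of $X$ and $Y$.

Now give $N_i$ the positive kernel
\[
\tfrac12(1+\mu n_i)\bigl\{1+\tfrac12\varepsilon_it_i(n_i-\mu)\bigr\},
\]
where $U_0$ specifies $\varepsilon_i\in\{0,\pm1\}$ and the function $t_i$, by
first choosing a \emph{mode}. In the idle mode all $\varepsilon_i$ vanish. Any
other mode consists of a large set $F$, a sign $\omega$ and one of two types. In
such a mode $\varepsilon_i=0$ outside $F$, and $(\varepsilon_i)_{i\in F}$ is
uniform on the sign vectors with product $\omega$. In the first type all $t_i=1$.
In the second, $t_i=t_{ei}$ on a fixed member $e\subseteq F$ of $\mathcal H$, and
$t_i=1$ elsewhere.

Products of the $\varepsilon_i$ over nonempty proper subsets of $F$ have mean
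zero. So, given the mode, $p(x,y,z,\mathbf n)$ is a fixed constant times
\[
\prod_i(1+\mu n_i)\Bigl\{1+\gamma xy+\omega\,2^{-|F|}\phi(x,y)
\prod_{i\in F}(n_i-\mu)\Bigr\},
\]
where $\phi$ is $\langle\Pi\rangle$ or $\langle\tau_e\Pi\rangle$ according to the
type. By \eqref{eq:avg}, $xy$ is a linear combination of these two functions,
with coefficients bounded uniformly for $|\gamma|\le1/4$. Giving the modes
suitable small probabilities, and the idle mode the rest, produces
\eqref{eq:family}. Values of $U_0$ with probability zero are discarded.

\emph{Step 2: an interpolating polynomial.} Let $\mathbf 1_F$ be the indicator
vector of $F$. Let $q(\mathbf n)$ be the polynomial of degree at most one in each
variable with $q(\mathbf 1_F/4)=1$ if $F$ is large, and $q(\mathbf 1_F/4)=0$
otherwise. The coefficient of $\prod_{i\in F}n_i$ in $q$ is a linear combination
of the values $q(\mathbf 1_{F'}/4)$, $F'\subseteq F$. So it vanishes unless $F$
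is large.

Next expand $1-q$ in the products $\prod_{i\in F}(n_i-1/4)$. The coefficient for
$F$ is a linear combination of the values $1-q(\mathbf 1_{(F')^c}/4)$,
$F'\subseteq F$. If $F$ is not large, neither is $F'$. Since $\mathcal H$ is not
splittable, $(F')^c$ is then large. So this coefficient also vanishes unless $F$
is large.

\emph{Step 3: the two models.} For small $\delta>0$, Steps 1 and 2 provide the
populations
\begin{align*}
p&\propto1+\delta xy\,q(\mathbf n)&&(\mu=0,\ \gamma=0),\\
p'&\propto\prod_i(1+n_i/4)\bigl[1+\delta xy-\delta xy\{1-q(\mathbf n)\}\bigr]
&&(\mu=1/4,\ \gamma=\delta).
\end{align*}
The causal odds ratio is 1 in the first and $\{(1+\delta)/(1-\delta)\}^2$ in the
second, and $p'\propto p\prod_i(1+n_i/4)$. In the first model, let $W_i$ be a
noisy copy of $N_i$ and let $p(S=1\mid\mathbf w)=2^{-n}\prod_i(1+w_i/2)$. The
sample distribution is then $p'(x,y,z,\mathbf n)\prod_ip(w_i\mid n_i,S=1)$. In
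the second model, give $W_i$ the kernel $p(w_i\mid n_i,S=1)$ and sample each unit
with probability $1/2$. The sample distributions coincide.
\end{proof}

\begin{corol}\label{co:hard}
For DAGs with hidden variables it is NP-hard to decide each of the following:
whether $\OR_{YX}$ is recoverable; whether $\COR_{YX}$ is recoverable; whether
$X\ind Y$ is testable; and whether the causal null hypothesis is testable. This
holds even if $X$ has no parents and is the only parent of $Y$. It is also
NP-hard to decide whether $p(y\mid\sigma_X=x)$ is recoverable. All these
statements remain true if the observed variables are required to be binary.
\end{corol}

\begin{proof}
Both graphs can be built from $\mathcal H$ in polynomial time. By
Theorem~\ref{th:hard}, each of the first four properties of $G_1(\mathcal H)$,
and the last property of $G_2(\mathcal H)$, is equivalent to $\mathcal H$ being
splittable.
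\end{proof}

\section{Conclusion}

When all variables are observed, two simple graphical conditions decide both
whether an odds ratio can be estimated and whether the corresponding independence
can be tested. If the exposure can affect both outcome and sampling, a causal
odds ratio additionally requires a sufficient set of covariates, and no other
method of adjustment can take its place. With arbitrary hidden variables more can
be recovered than collapsibility suggests, but no efficient rule finds all such
cases unless $\mathrm{P}=\mathrm{NP}$.

Some questions remain open. We have not characterized recoverability for
arbitrary hidden variables, and do not know whether that problem lies in NP. Nor
have we characterized testability of the causal null hypothesis when $C$ is not
sufficient. The necessity proofs for Theorems~\ref{th:or} and~\ref{th:cor} choose
the state spaces of the variables other than $X$ and $Y$, so prescribing these,
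or asking only for generic identification, may allow more. Finally, all our
results concern strictly positive distributions; without positivity the key
identity \eqref{eq:middle} can fail.

\end{document}
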